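\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand{\rD}{{\rm D}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\ee}{\varepsilon}
\newcommand{\myStep}[2]{\par\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{From one piecewise-linear family to all one-dimensional maps:
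universal return maps in the two-dimensional border-collision normal form.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bifurcation structures of piecewise-linear maps are often explained by showing that a return map is close to a particular family of one-dimensional maps. We prove that for the two-dimensional border-collision normal form every such family occurs. The parameter space has an open subset, consisting of non-invertible maps, in which any continuous two-parameter family of one-dimensional maps is reproduced to any accuracy, arbitrarily close to any parameter point, by an affinely rescaled iterate. Arbitrary two-dimensional maps, continuous or not, are reproduced outside a set of small area. For a generic parameter point in the open set, the rescaled iterates of that single map approximate every composition of the map with affine maps. Only the four parameters of the normal form are varied. The proof starts from an explicit heterodimensional cycle and constructs two return loops that share an invariant direction. Orbits can then be folded any number of times without further conditions on the parameters.
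\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the return maps that can occur in the family
\begin{equation}
f_\xi(x,y) =
\begin{cases}
\begin{bmatrix} \tau_L x + y + 1 \\ -\delta_L x \end{bmatrix}, & x \le 0, \\[4mm]
\begin{bmatrix} \tau_R x + y + 1 \\ -\delta_R x \end{bmatrix}, & x \ge 0,
\end{cases}
\label{eq:f}
\end{equation}
where $\xi = (\tau_L,\delta_L,\tau_R,\delta_R) \in \mathbb{R}^4$.
This is the two-dimensional border-collision normal form \cite{NuYo92}.
It describes, to leading order, the dynamics created when a fixed point of a piecewise-smooth map meets a switching line \cite{Si16}.
Its members with $\delta_L \delta_R < 0$ fold the plane, and arise for instance in models of power converters \cite{FaSi22}.

Much of what is known about the bifurcations of \eqref{eq:f} has been found by reduction.
One rescales an iterate of the map on part of phase space and recognises the result as a member of a simple family.
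Ghosh and Simpson \cite{GhSi22} organise a region of robust chaos in this way, the simple family being \eqref{eq:f} itself.
Simpson and Avrutin \cite{SiAv25}, building on \cite{Si20}, treat subsumed homoclinic connections,
where a branch of the unstable set of a saddle lies inside its stable set.
They show that nearby return maps are close, outside a set of small relative area,
to a three-parameter family of discontinuous one-dimensional maps,
and use this family to account for the surrounding bifurcation structure.
They also suggest that a complete description of parameter space is out of reach,
partly because any number of attractors can coexist \cite{Si14,Si24}.

It is natural to ask which families can arise from such reductions.
With only four parameters and one switching line, one might expect a short list.
Our aim is to show the opposite.
{\em Every} continuous two-parameter family of one-dimensional maps arises,
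and it does so near every point of an open subset of parameter space.
The logistic family is one example, even though \eqref{eq:f} has no quadratic terms.

Maps whose rescaled iterates approximate all maps of some class are called {\em universal}.
For diffeomorphisms this idea is due to Bonatti and D\'{\i}az \cite{BoDi03} and Turaev \cite{Tu03}.
Universal maps are generic near homoclinic tangencies \cite{GoTu07,Tu15},
and the result closest to ours is that of Mints and Turaev \cite{MiTu26},
who show that generic smooth families meeting a dissipative Newhouse domain approximate all families of one-dimensional maps.
These theorems use perturbations from an infinite-dimensional space to create tangencies of arbitrarily high order.
No such perturbations are available in \eqref{eq:f}.
Indeed, making a small return region meet the switching line $n$ times would normally impose $n$ conditions on the parameters.
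Overcoming this is the main difficulty.

Our starting point is a heterodimensional cycle between a saddle and a repeller.
Cycles of this type were found in \eqref{eq:f} by Glendinning and Simpson \cite{GlSi22}, see also \cite{Gl23},
and were used by Berger \cite{Be16} to produce infinitely many sinks for smooth maps.

We state the results in \S\ref{sec:results}.
In \S\ref{sec:cycle} we exhibit a cycle with rational data and show that similar cycles are dense in an open set of parameters.
Section \ref{sec:construction} is the core of the paper: from one cycle we construct return maps that contain any prescribed sequence of one-dimensional folds.
In \S\ref{sec:universal} we deduce the main results, and \S\ref{sec:conc} lists some remaining questions.

\section{Main results}
\label{sec:results}

A {\em rescaled iterate} of $f_\xi$ is a map $\Psi^{-1} \circ f_\xi^n \circ \Psi$,
where $n \ge 1$ and $\Psi$ is an invertible affine map.
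A {\em family} is a continuous function $(w,s) \mapsto R_s(w) \in \mathbb{R}^2$
of a point $w = (u,v) \in \mathbb{R}^2$ and a parameter $s = (s_1,s_2) \in \mathbb{R}^2$.
Families are composed at equal values of $s$.
Limits and closures refer to uniform convergence on compact sets.

\begin{definition}
A family $R$ is {\em realised at $\xi$} if for all $\ee > 0$ and $M > 0$ there exist $n \ge 1$,
a continuous one-to-one function $s \mapsto \xi(s)$ from $[-M,M]^2$ into the $\ee$-neighbourhood of $\xi$,
and invertible affine maps $\Psi_s$ depending continuously on $s$, such that
\begin{equation}
\left\| \Psi_s^{-1} \circ f_{\xi(s)}^n \circ \Psi_s(w) - R_s(w) \right\| < \ee,
\qquad \text{for all $w, s \in [-M,M]^2$}.
\label{eq:realised}
\end{equation}
\label{df:realised}
\end{definition}

The set of families realised at $\xi$ is closed under limits, iteration,
affine conjugacy, and invertible affine changes of $s$.
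Throughout the paper
\begin{equation}
\xi_0 = \left( 1, -\tfrac{3}{4}, -2, 4 \right).
\nonumber
\end{equation}

\begin{theorem}
There exists an open set $\cU \subset \mathbb{R}^4$, with $\xi_0$ in its closure,
such that the following families are realised at every $\xi \in \cU$:
\begin{enumerate}
\item[(i)]
every composition $A_n \circ f_\xi \circ A_{n-1} \circ \cdots \circ f_\xi \circ A_0$,
where each $A_i$ is an affine function of $(w,s)$;
\item[(ii)]
every family $(u,v) \mapsto (g(u,s),0)$, where $g : \mathbb{R} \times \mathbb{R}^2 \to \mathbb{R}$ is continuous.
\end{enumerate}
\label{th:main}
\end{theorem}

Any rescaled iterate of $f_\xi$ is itself a composition of $f_\xi$ with affine maps.
The next result therefore says that, for generic $\xi \in \cU$, the rescaled iterates are as varied as they could possibly be.

\begin{corollary}
For all $\xi$ in a residual subset of $\cU$,
the rescaled iterates of $f_\xi$ have the same closure as the set of all compositions of $f_\xi$ with affine maps.
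This closure contains $(u,v) \mapsto (g(u),0)$ for every continuous $g : \mathbb{R} \to \mathbb{R}$.
\label{co:generic}
\end{corollary}

If, as in \cite{SiAv25}, we allow the approximation to fail on a small set, then all two-dimensional maps occur too.
Let $\mathbb{D} = [-1,1]^2$.

\begin{corollary}
Let $\xi \in \cU$, $\ee > 0$, and $g : \mathbb{D} \times \mathbb{D} \to \mathbb{D}$ be measurable.
There exist $n$, $\xi(s)$, and $\Psi_s$, as in Definition \ref{df:realised} with $M = 1$,
such that the rescaled iterate maps $\mathbb{D}$ into its interior for every $s \in \mathbb{D}$,
and is within $\ee$ of $g(w,s)$ for all $(w,s)$ outside a set of measure less than $\ee$.
\label{co:measurable}
\end{corollary}

\begin{remark}
Suppose $g(\cdot,s)$ maps disjoint compact intervals $J_1,\ldots,J_q$ cyclically into one another's interiors.
Then, for small $\ee$, the rescaled iterate in case (ii) does the same to the rectangles $J_i \times [-1,1]$.
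So any finite collection of trapping bands of $g$, such as those of the first hundred stages of a period-doubling cascade,
occurs for \eqref{eq:f} in the same arrangement.
The approximation is only uniform, so it does not determine whether the attractor inside a band is periodic or chaotic.
\end{remark}

\begin{remark}
The inequality \eqref{eq:realised} involves finitely many iterations on a compact set.
It therefore persists under small changes to $\xi(s)$, and under the addition of small nonlinear terms to \eqref{eq:f}.
\end{remark}

\begin{remark}
In $\cU$ we have $\delta_L < 0 < \delta_R$.
We make no claim about invertible members of \eqref{eq:f}, or about the region $\delta_L \ge 0$, $\delta_R > 0$ studied in \cite{SiAv25}.
\end{remark}

\section{Passages near a heterodimensional cycle}
\label{sec:cycle}

From now on all parameter points are close to $\xi_0$, and we usually write $f$ for $f_\xi$.
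Let $f_L$ and $f_R$ be the two pieces of $f$, regarded as invertible affine maps of the whole plane.
Let $\Omega_L$ and $\Omega_R$ be the open left and right half-planes, and $\Sigma$ the switching line $x = 0$.

\subsection{Coordinates}
\label{sub:coords}

The matrix $\rD f_R$ has eigenvalues $\omega = \rho \re^{\ri \theta}$ and $\bar{\omega}$,
and $\rD f_L$ has eigenvalues $\sigma > 1$ and $\lambda \in (-1,0)$.
With $\alpha = -\lambda/\rho$ and $\beta = \sigma/\rho$,
the numbers $(\theta,\alpha,\beta,\rho)$ are coordinates on parameter space.
At $\xi_0$,
\begin{equation}
\rho = 2, \quad \theta = \tfrac{2 \pi}{3}, \quad \sigma = \tfrac{3}{2}, \quad \lambda = -\tfrac{1}{2},
\quad \alpha = \tfrac{1}{4}, \quad \beta = \tfrac{3}{4}.
\nonumber
\end{equation}
The fixed point $X = (X_1,X_2)$ of $f_R$ is a repelling focus in $\Omega_R$,
and the fixed point $Y$ of $f_L$ is a saddle in $\Omega_L$.
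At $\xi_0$ they are $X = \left( \frac{1}{7}, -\frac{4}{7} \right)$ and $Y = \left( -\frac{4}{3}, -1 \right)$.

We identify the plane with $\mathbb{C}$ through $z = \big( \omega (x - X_1) + y - X_2 \big)/X_1$, and write
\begin{equation}
[z] = \frac{{\rm Im}\,z}{{\rm Im}\,\omega}, \qquad
e_s = \omega - \sigma, \qquad e_u = \omega - \lambda, \qquad e_f = \frac{e_s e_u}{\omega}.
\nonumber
\end{equation}
Then $X$ is the origin, $x = X_1 (1 + [z])$, and
\begin{equation}
f_R(z) = \omega z, \qquad f_L(z) = \omega z - e_s e_u (1 + [z]).
\label{eq:complex}
\end{equation}
Notice that the directions of $e_s$, $e_u$, and $e_f$, and the action of $\rD f_L$ and $\rD f_R$ on directions,
depend on $(\theta,\alpha,\beta)$ but not on $\rho$.

Let $r = \delta_L/\delta_R \in (-1,0)$, and define the one-dimensional {\em fold}
\begin{equation}
t(v) = \begin{cases} r v, & v \le 0, \\ v, & v \ge 0. \end{cases}
\nonumber
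\end{equation}
Since $[e_f] = 1 - r$, it follows from \eqref{eq:complex} that
\begin{equation}
f = f_R \circ F, \qquad \text{where } F(P + v e_f) = P + t(v) e_f \text{ for $P \in \Sigma$ and $v \in \mathbb{R}$}.
\label{eq:F}
\end{equation}

The vectors $e_s$ and $e_u$ are eigenvectors of $\rD f_L$.
We define $(a,b)$-coordinates by $z = Y + a e_s + b e_u$, so that $f_L(a,b) = (\lambda a, \sigma b)$.
The stable and unstable lines of $Y$ are $E^s = \{ b = 0 \}$ and $E^u = \{ a = 0 \}$, and $X \notin E^s$.
At $\xi_0$ the half-plane $\Omega_L$ is $a + b < \frac{28}{3}$.

\subsection{An explicit cycle}
\label{sub:explicit}

The following facts at $\xi_0$ are checked by direct substitution.
\begin{enumerate}
\item[(a)]
The triangle $\cT = \left\{ y < 0,\, -1 < x < 1 + \frac{y}{2} \right\}$ consists of the points whose first three preimages under $f_R$ lie in $\Omega_R$.
All later preimages also lie in $\Omega_R$, because $\omega^3 = 8$.
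The triangle contains the part of $E^s$ with $a \in I$, where $I = [3,7]$.
\item[(b)]
The point $P_0 = \left( 0, -\frac{5}{14} \right) \in \Sigma \cap \cT$ maps to $\left( \frac{9}{14}, 0 \right) \in \Omega_R$,
and then to $\left( -\frac{2}{7}, -\frac{18}{7} \right)$, which is the point of $E^s$ with $a = \frac{22}{3}$.
Neither $f_R^2(\Sigma)$ nor $\omega^2 e_f$ is parallel to $E^s$.
\item[(c)]
The point of $E^u$ with $b = \frac{37}{3}$ is $\left( \frac{3}{7}, -\frac{5}{42} \right)$.
It maps to $\left( \frac{1}{42}, -\frac{12}{7} \right)$, then to $\left( -\frac{16}{21}, -\frac{2}{21} \right)$, and then to $X$.
\end{enumerate}
By (a) there are orbits from $X$ to $Y$, and by (c) there is an orbit from $Y$ to $X$.
Fix a compact set $\cK \subset \cT$ whose interior contains $X$, $P_0$, and the segment in (a).
For $\xi$ near $\xi_0$, all preimages of $\cK$ under $f_R$ still lie in $\Omega_R$.
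We continue to write $P_0$ for the point of $\Sigma$ with $f_R^2(P_0) \in E^s$.

A {\em connection} is an orbit that starts on $E^u$ with $12 < b < 13$, avoids $\Sigma$,
and reaches $X$ after some number $N$ of iterations.
Let $G$ be the corresponding composition of $f_L$ and $f_R$.
At nearby parameter points we write it, from $(a,b)$-coordinates to the coordinate $z$, as
\begin{equation}
G(a,b) = (a + \nu) g_s + (b - b_G) g_u \,,
\nonumber
\end{equation}
where $\nu, b_G \in \mathbb{R}$, and $g_s, g_u \in \mathbb{C}$ are independent over $\mathbb{R}$.
The connection persists on the set $H = \{ \nu = 0 \}$.
Define
\begin{equation}
\chi = -\frac{\ln \rho}{\ln |\lambda|}, \qquad
\gamma = \frac{\ln \delta_R}{\ln |\delta_L|}, \qquad
\psi = \arg \frac{g_u}{e_s}.
\nonumber
\end{equation}

\begin{definition}
A connection is {\em regular} if $\frac{\partial \nu}{\partial \rho} \ne 0$, so that $(\theta,\alpha,\beta)$ are coordinates on $H$,
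and if on $H$ each of $\chi$, $\gamma$, and $\psi$ has a non-zero derivative with respect to $\beta$.
\end{definition}

\begin{lemma}
The connection in {\rm (c)} is regular.
\label{le:regular}
\end{lemma}

\begin{proof}
Here $G = f_L \circ f_R^2$.
We may fix $\theta = \frac{2 \pi}{3}$, so that $\omega^3 = \rho^3$ and $[\omega^2] = -\rho$.
From \eqref{eq:complex},
\begin{equation}
G^{-1}(X) = \frac{e_s e_u}{\rho \lambda \sigma}, \qquad
Y = -\frac{e_s e_u (1 - \bar{\omega})}{(1-\sigma)(1-\lambda)}, \qquad
\left[ \frac{G^{-1}(X) - Y}{e_u} \right] = \frac{1}{\rho \lambda \sigma} + \frac{1}{1 - \lambda}.
\nonumber
\end{equation}
The last quantity equals $-\nu [e_s/e_u]$, so $\nu$ is a non-vanishing multiple of $1 + \alpha \rho - \alpha \beta \rho^3$.
At $\xi_0$ the derivatives of this polynomial with respect to $\rho$ and $\beta$ both equal $-2$.
Thus $\frac{\partial \nu}{\partial \rho} \ne 0$, and $\frac{\partial \rho}{\partial \beta} = -1$ on $H$.

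It follows that $\chi = -\ln \rho / \ln(\alpha \rho)$ has a non-zero $\beta$-derivative.
The $\beta$-derivatives of $\ln \delta_R = 2 \ln \rho$ and $\ln |\delta_L| = \ln(\alpha \beta \rho^2)$ are $-1$ and $\frac{1}{3}$.
So that of $\gamma$ is a positive multiple of $\ln \frac{4}{3} - \frac{1}{3} \ln 4 \ne 0$.
Finally $g_u = \rho^3 e_u - \lambda \rho e_s e_u$, so with $\zeta = \re^{\ri \theta}$,
\begin{equation}
\frac{g_u}{e_s} = \rho^3 (\zeta + \alpha) \left( \frac{1}{\zeta - \beta} + \alpha \right), \qquad
\frac{\partial \psi}{\partial \beta} = {\rm Im}\, \frac{1}{(\zeta - \beta)(1 + \alpha (\zeta - \beta))}.
\nonumber
\end{equation}
At $\xi_0$ the last denominator is $\frac{1}{64} \left( -67 + 12 \sqrt{3} \,\ri \right)$, which is not real.
\end{proof}

\subsection{Passages}
\label{sub:passages}

Given a connection, a {\em passage} is an affine map $\Pi_{k,l} = f_R^l \circ G \circ f_L^k$.
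It describes orbits that spend $k$ iterations passing $Y$, follow the connection, and spend $l$ iterations spiralling away from $X$.
Explicitly,
\begin{equation}
\Pi_{k,l}(a,b) = \omega^l \left( (\lambda^k a + \nu) g_s + (\sigma^k b - b_G) g_u \right).
\label{eq:Pi}
\end{equation}

\begin{lemma}
The following holds at all parameter points sufficiently close to that of the connection, and for all sufficiently large $k$ and $l$.
If $\Pi_{k,l}(a,b) \in \cK$, then $12 < \sigma^k b < 13$.
If also $|a| \le 8$, then $\Pi_{k,l}(a,b) = f^{k+N+l}(a,b)$, and the orbit avoids $\Sigma$ before its last point.
\label{le:admissible}
\end{lemma}

\begin{proof}
The last $l$ iterations start from preimages of $\cK$, so from points of $\Omega_R$.
The point $f_L^k(a,b)$ is within $O(\rho^{-l})$ of $G^{-1}(X)$.
This gives the first claim, and shows that $f^N = G$ there.
For $0 \le i < k$ we have $|\lambda^i a| \le 8$ and $0 < \sigma^i b < 9$.
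One of these two numbers is small, because $i$ or $k-i$ is large.
Hence their sum is less than $9.1$, and $f_L^i(a,b) \in \Omega_L$.
\end{proof}

We will follow lines through passages.
Let $\ell(c,d)$ be the line $a = c + d b$, and let
\begin{equation}
\cL(\vartheta,h,D) = \re^{\ri \vartheta} \big( h g_s + \mathbb{R} (g_u + D g_s) \big).
\nonumber
\end{equation}
By \eqref{eq:Pi}, $\Pi_{k,l}$ maps $\ell(c,d)$ to $\cL(\vartheta,h,D)$, where
\begin{equation}
\vartheta = l \theta, \qquad
h = \mu \left( c + d \sigma^{-k} b_G + \lambda^{-k} \nu \right), \qquad
D = d \left( \tfrac{\lambda}{\sigma} \right)^k, \qquad
\mu = \rho^l \lambda^k.
\label{eq:lines}
\end{equation}
We call $(\vartheta,\mu)$, with $\vartheta$ taken modulo $2 \pi$, the {\em phase} of the passage.
If $k$ is even then $\mu = |\lambda|^{k - \chi l}$.

\subsection{Regular connections are dense in an open set}
\label{sub:dense}

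The next result defines the set $\cU$ of Theorem \ref{th:main}.
Its proof is a version of the blender argument of Bonatti and D\'{\i}az \cite{BoDi96},
with the blender obtained from rationally independent moduli of the cycle, as in Li and Turaev \cite{LiTu24}.

\begin{proposition}
There exists an open set $\cU$, with $\xi_0$ in its closure, in which parameter points with a regular connection are dense.
\label{pr:dense}
\end{proposition}

\begin{proof}
We use the connection of Lemma \ref{le:regular}, and take $(\theta,\alpha,\beta,\nu)$ as coordinates.

\myStep{1}{Choose three passages.}
Since $\theta$ and $\chi$ are independent functions on $H$, there is a point $\xi^* \in H$, as close to $\xi_0$ as we like,
at which $1$, $\theta/\pi$, and $\chi$ are rationally independent.
Fix any $\vartheta$ and $\mu > 0$.
By Weyl's equidistribution theorem, for each large $l_0$ we can choose $l \in [l_0, 2 l_0]$ and an even $k = \chi l + O(1)$
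so that the phase of $\Pi_{k,l}$ at $\xi^*$ tends to $(\vartheta,\mu)$ as $l_0 \to \infty$.

Unless it is parallel to $E^s$, the line $\cL(\vartheta,h,0)$ meets $E^s$ at $a = B(\vartheta) + C(\vartheta) h$, where $C \ne 0$.
The function $B$ takes every real value, and adding $\pi$ to $\vartheta$ changes only the sign of $C$.
We can therefore choose three passages whose actions $\ell(c,d) \mapsto \ell(c',d')$ satisfy
\begin{equation}
c' = \tfrac{3}{2} c + B + o(1), \qquad \text{with $B = 5$, $-\tfrac{13}{4}$, and $-\tfrac{7}{4}$ respectively},
\nonumber
\end{equation}
and $|d'| \le d_0$, whenever $0 \le c \le 6$ and $|d| \le d_0$.
Here $o(1)$ refers to $l_0 \to \infty$, and $d_0$ is independent of $l_0$.
These statements remain true on a small neighbourhood $\cN$ of $\xi^*$, depending on $l_0$,
on which the phases are almost constant and $\lambda^{-k} \nu = o(1)$.
Differentiating \eqref{eq:lines} gives, on $\cN$,
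\begin{equation}
\frac{\partial c'}{\partial c} = \tfrac{3}{2} + o(1), \qquad
\frac{\partial c'}{\partial d} = o(1), \qquad
\frac{\partial c'}{\partial \nu} = \left( \tfrac{3}{2} + o(1) \right) \lambda^{-k}, \qquad
\frac{\partial c'}{\partial \beta} = O(l_0).
\nonumber
\end{equation}
Also $d'$ is independent of $c$, has derivative $o(1)$ in $d$, and has bounded derivatives in $\nu$ and $\beta$.

Apply the first passage to $E^u = \ell(0,0)$, followed by any sequence of the other two, and call the resulting lines $\ell(c_i,d_i)$, $i \ge 1$.
Note that $\lambda^{-k}$ is positive and exponentially large in $l_0$.
So, by the chain rule and induction, as long as $c_1,\ldots,c_{i-1} \in [4,6]$, the $\nu$ and $\beta$-derivatives of $d_i$ are bounded and
\begin{equation}
\frac{\partial c_i}{\partial \nu} \ge \left( \tfrac{4}{3} \right)^i, \qquad
\left| \frac{\partial c_i}{\partial \beta} \right| \le o(1) \,\frac{\partial c_i}{\partial \nu},
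\label{eq:growth}
\end{equation}
uniformly in $i$.

\myStep{2}{Find connections.}
Fix $l_0$ large, and then a much larger even integer $k'$.
Let $\cU^*$ be the non-empty open subset of $\cN$ where $|\lambda^{-k'} \nu + 5| < \frac{1}{20}$.
The image of $\ell(c_i,d_i)$ under $G \circ f_L^{k'}$ contains $X$ if and only if
\begin{equation}
\Delta_i = c_i + d_i \sigma^{-k'} b_G + \lambda^{-k'} \nu
\nonumber
\end{equation}
is zero. On $\cU^*$ we have $|\Delta_i - (c_i - 5)| < \frac{1}{10}$.

Take any segment in $\cU^*$ along which only $\nu$ varies, and choose the sequence of passages inductively.
If $\Delta_i > 0$ on the whole segment, then $c_i > 4.9$ and we next use $B = -\frac{13}{4}$.
If $\Delta_i < 0$ on the whole segment, then $c_i < 5.1$ and we next use $B = -\frac{7}{4}$.
In both cases $c_{i+1} \in [4,6]$ on the segment.
By \eqref{eq:growth} this cannot continue forever, so some $\Delta_i$ has a zero on the segment.

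At this zero, the point of $\ell(c_i,d_i)$ that is sent to $X$ has small $b$, so lies in $\cK$.
Applying Lemma \ref{le:admissible} to each passage, from the last to the first,
shows that we have an orbit of $f$ from $E^u$ to $X$ avoiding $\Sigma$. This is a connection.

\myStep{3}{Verify regularity.}
The function that plays the role of $\nu$ for the new connection is a non-vanishing multiple of $\Delta_i$.
By \eqref{eq:growth},
\begin{equation}
\frac{\partial \Delta_i}{\partial \nu} \ge \frac{\partial c_i}{\partial \nu} + \tfrac{1}{2} \lambda^{-k'}, \qquad
\left| \frac{\partial \Delta_i}{\partial \beta} \right| \le o(1) \,\frac{\partial c_i}{\partial \nu} + O(k').
\nonumber
\end{equation}
So $\Delta_i = 0$ is transverse to the $\rho$-direction, and is a graph $\nu = \nu(\theta,\alpha,\beta)$ with $\frac{\partial \nu}{\partial \beta} = o(1)$.
The $\beta$-derivatives of $\chi$ and $\gamma$ on this graph are thus close to those on $H$.
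The new vector $g_u$ is parallel to $g_u + d_i (\lambda/\sigma)^{k'} g_s$, so the same is true for $\psi$.
Hence the new connection is regular.
Finally, let $\cU$ be the union of the sets $\cU^*$ for a sequence $\xi^* \to \xi_0$, with the neighbourhoods $\cN$ shrinking.
\end{proof}

\section{Construction of the return maps}
\label{sec:construction}

Let $\cG$ be the set of finite compositions of the fold $t$ and invertible affine maps of $\mathbb{R}$.
It depends on the parameter point through $r$.

\begin{proposition}
For every $\xi \in \cU$ and $\varphi \in \cG$, the family
\begin{equation}
(u,v) \mapsto \big( s_1 + s_2 u + \varphi(v),\, u \big)
\label{eq:Henon}
\end{equation}
is realised at $\xi$.
\label{pr:Henon}
\end{proposition}

Here is the idea.
By \eqref{eq:F}, a segment crossing $\Sigma$ is usually bent by $f$,
but a segment parallel to $e_f$ is folded onto a straight line.
We build two return maps, $L_0$ and $L_1$, from a thin neighbourhood of $E^s$ to itself.
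The map $L_0$ meets $\Sigma$ once, while $L_1$ is affine and contracts area.
We use two parameters to make both maps preserve one family of parallel lines, called fibres, which arrive at $\Sigma$ parallel to $e_f$.

Both maps expand across the fibres, so every word in $L_0$ and $L_1$ is followed by some fibre.
A suitable word acts along its fibre like $\varphi$, and choosing this word uses no further parameters.
A last passage exchanges the two directions and returns the orbit to its starting region.
This needs a piece of an unstable set to lie along the initial fibre, which is a coincidence of the kind that occurs at a subsumed homoclinic connection.
The remaining two parameters unfold this coincidence, and become $s_1$ and $s_2$.

\begin{proof}[Proof of Proposition \ref{pr:Henon}]
By Proposition \ref{pr:dense}, and since $t$ depends continuously on $r$, we may assume that $\xi$ has a regular connection.
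All passages below refer to this connection.
Fix $\ee$ and $M$.
We work in a neighbourhood of $\xi$ so small that the variation of $r$ changes $\varphi$ by less than $\ee$ on $[-M,M]$.
Integers are chosen in the order
\begin{equation}
j, \qquad (k,l), \qquad (k_*,l_*), \qquad l_1, \qquad k_1, \qquad (k_2,l_2,n),
\nonumber
\end{equation}
and each choice is large compared to everything fixed before it.
Steps 1--5 take place in $H$.

\myStep{1}{Align $e_f$ with an image of $E^s$.}
The condition
\begin{equation}
\omega^{-j} e_f \parallel e_s
\label{eq:C1}
\end{equation}
says that $(j+1) \theta - \arg \left( \re^{\ri \theta} + \alpha \right) \in \pi \mathbb{Z}$.
This expression has a non-zero $\alpha$-derivative and does not involve $\beta$.
So for large $j$, \eqref{eq:C1} defines a surface $H_1 \subset H$ containing a point $\xi_1$ as close to $\xi$ as we like.
Both $(\theta,\beta)$ and, by regularity, $(\theta,\chi)$ are coordinates on $H_1$.

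Call a phase $(\vartheta,\mu)$, with $\mu > 0$, {\em suitable} for a point $P \in \Sigma$ and a sign $\pm$ if:
\begin{enumerate}
\item[(S1)] $P \in \cL(\vartheta,\mu a_c,0)$ for some $a_c$ with $|a_c - (5 \pm 1)| < \frac{1}{2}$;
\item[(S2)] for each $c \in I$, the line $f_R^{-j} \big( \cL(\vartheta,\mu c,0) \big)$ crosses $E^s$ transversally at a point with $4 < a < 6$.
\end{enumerate}
For large $j$, suitable phases exist at $\xi_1$ for $P_0$ and either sign.
To see this, choose $\vartheta$ so that $f_R^{-j} \big( \cL(\vartheta,0,0) \big)$ meets $E^s$ with $|a - 5| < \frac{1}{2}$, and so that $P_0 \notin \cL(\vartheta,0,0)$.
After adding $\pi$ to $\vartheta$ if necessary, $P_0 \in \cL(\vartheta,h,0)$ with $h > 0$, and $h$ is bounded independently of $j$.
Put $\mu = h/(5 \pm 1)$.
The lines in (S2) are then parallel to $f_R^{-j} \big( \cL(\vartheta,0,0) \big)$ and within $O(\rho^{-j})$ of it.

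Fix $j$. Suitability is an open condition, so for each sign we can fix a compact rectangle of phases
that are suitable at all parameter points near $\xi_1$ and for all $P$ near $P_0$.

\myStep{2}{Send the folded direction to $E^s$.}
Let $K = \Pi_{k,l} \circ f_R^2$, where $k$ is even and $|k - \chi(\xi_1) l| \le 1$.
We look for a point of $H_1$ at which $K(\Sigma)$ contains the point $(a,b) = (5,0)$, and
\begin{equation}
\rD K e_f \parallel e_s \,.
\label{eq:C0}
\end{equation}
By fact (b), $f_R^2(\Sigma)$ is a line $\ell(c,d)$ with $c$ near $\frac{22}{3}$, and $\omega^2 e_f$ is transverse to $E^s$.
So by \eqref{eq:lines}, up to errors exponentially small in $k$, the two conditions are
\begin{equation}
(5,0) \in \cL(\vartheta,\mu c,0), \qquad \re^{\ri \vartheta} g_u \parallel e_s \,.
\nonumber
\end{equation}
Regard these as equations for $(\vartheta,\mu)$, with coefficients evaluated at $\xi_1$.
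They have a non-degenerate solution with $\mu > 0$, because $X \notin E^s$ and we may add $\pi$ to $\vartheta$.
On $H_1$, the functions $l \theta$ and $\ln \mu = (k - \chi l) \ln |\lambda|$ are local coordinates.
They cover a fixed neighbourhood of this solution within a distance $O(1/l)$ of $\xi_1$.
In these coordinates the exact conditions are a uniformly small perturbation of the non-degenerate ones,
so for large $l$ they have a solution $\xi_2$.

Condition \eqref{eq:C0} says that $l \theta + \psi + o(1) \in \pi \mathbb{Z}$, where the error is small in $C^1$.
By regularity it defines an arc $\Gamma \subset H_1$ through $\xi_2$ on which $d\theta/d\beta$ is non-zero and $O(1/l)$.
Consequently, along $\Gamma$,
\begin{equation}
\frac{d \theta}{d \beta} \ne 0, \qquad \frac{d \gamma}{d \beta} \ne 0,
\label{eq:vary}
\end{equation}
and $|d\chi/d\theta|$ is at least a constant multiple of $l$.

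On $\Gamma$ we have $\rD K e_f = \Lambda_K e_s$, where $|\Lambda_K|$ is of order $\sigma^k \rho^l$, so is large.
The line $K(\Sigma)$ is transverse to $E^s$, because $\Sigma$ is transverse to $e_f$.
Let $P \in \Sigma$ be the point with $K(P) \in E^s$.
It is close to $P_0$, and we shorten $\Gamma$ so that $K(P)$ stays close to $(5,0)$.

\myStep{3}{Construct the folding loop $L_0$.}
Take the rectangle from Step 1 whose sign is that of $\Lambda_K$.
For large $l_*$ there is a subarc of $\Gamma$ on which $l_* \theta$ crosses the middle half of the $\vartheta$-side of this rectangle.
On this subarc $l_* \chi$ changes by more than $2$, because $|d\chi/d\theta|$ is large and the rectangle does not depend on $l$.
Hence there is an even $k_*$ and a point of $\Gamma$ at which the phase $(\vartheta,\mu)$ of $\Pi_* = \Pi_{k_*,l_*}$ lies well inside the rectangle.
It stays in the rectangle on a neighbourhood of this point whose size is of order $1/l_*$.

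By (S2) and \eqref{eq:C1}, the vectors $\re^{\ri \vartheta} g_u$ and $e_f$ are transverse.
So by \eqref{eq:Pi} there is a unique vector $e = e_s + \epsilon e_u$ with $\rD \Pi_* e = \kappa e_f$ for some $\kappa \in \mathbb{R}$.
Here $|\kappa|$ lies between positive constants determined by the rectangle.
The number $\epsilon$ is $O(|\lambda/\sigma|^{k_*})$, and its derivatives are $O(l_* |\lambda/\sigma|^{k_*})$.
We can therefore replace \eqref{eq:C0} by
\begin{equation}
\rD K e_f \parallel e.
\label{eq:C0exact}
\end{equation}
This gives an arc $\Gamma' \subset H_1$, close to part of $\Gamma$ in $C^1$, on which the phase is suitable and \eqref{eq:vary} holds.
We now write $\rD K e_f = \Lambda_K e$.

Lines parallel to $e$ will be called {\em fibres}.
They are the level sets of $\hat{b} = b - \epsilon a$.
A fibre is {\em central} if $|\hat{b}| \le 14 \sigma^{-k_*}$, and $\cB$ denotes the set of points on central fibres with $a \in I$.
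This is a thin parallelogram in $\cK$ that contains the part of $E^s$ with $a \in I$.
By \eqref{eq:Pi},
\begin{equation}
\Pi_*(a,b) = \kappa a e_f + w \,\re^{\ri \vartheta} g_u \,, \qquad w = \rho^{l_*} \big( \sigma^{k_*} \hat{b} - b_G \big).
\label{eq:PiStar}
\end{equation}
In particular, fibres with $w$ in a given bounded set are central when $l_*$ is large.
By (S1), $P$ is the value of \eqref{eq:PiStar} at $a = a_c$ and some bounded $w = w_P$.

Define $L_0 = K \circ F \circ \Pi_*$.
By \eqref{eq:F} and \eqref{eq:C0exact} this map takes fibres into fibres. It has the form
\begin{equation}
\begin{split}
a' &= a_P + \Lambda_K \,t \big( \kappa (a - a_c) + C_1 (w - w_P) \big) + C_2 (w - w_P), \\
\hat{b}' &= \hat{b}_P + C_3 (w - w_P),
\end{split}
\label{eq:L0}
\end{equation}
where $a_P \approx 5$ and $\hat{b}_P$ are the coordinates of $K(P)$,
and $C_1$, $C_2$, $C_3$, and $1/C_3$ are bounded as $l_* \to \infty$.
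If the image fibre is central, then $w - w_P = o(1)$.
The original fibre is then central too, and
\begin{equation}
a' = a_P + \Lambda_K \,t \big( \kappa (a - a_c) \big) + o(1).
\nonumber
\end{equation}

This is a tent-shaped function with steep sides, and by our choice of sign each side covers $\left[ a_c - \frac{1}{4}, a_c + \frac{1}{4} \right]$.
Let $\cB_0$ be the part of $\cB$ with $a$ in this interval.
Consider the affine branch of $L_0$ whose slope $\Lambda_0$ along fibres is negative.
Its inverse maps $\cB_0$ into itself, and into the half-plane where that branch applies.
So the branch has a fixed point $Z_0$ with $a \approx a_c$.
Its other multiplier is $E_0 = C_3 \rho^{l_*} \sigma^{k_*}$.

Let $(p,q)$ be coordinates centred at $Z_0$ in which this branch is
\begin{equation}
(p,q) \mapsto (\Lambda_0 p, E_0 q), \qquad \Lambda_0 < -1, \quad |E_0| > |\Lambda_0|.
\label{eq:L0linear}
\end{equation}
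By \eqref{eq:L0} we can take $q = \hat{b} - \hat{b}(Z_0)$ and $p = a - a(Z_0) + C_4 q$, with $C_4$ bounded.
Thus $p \approx a - a_c$ on $\cB$.

\myStep{4}{Construct the contracting loop $L_1$.}
Since $\theta$ varies along $\Gamma'$, for large $l_1$ there is a point $\xi_3 \in \Gamma'$
at which the line $\mathbb{R} \,\omega^{l_1} g_u$ contains $Z_0$.
This line sweeps across $Z_0$ with non-zero speed as we move along $\Gamma'$.
It joins $X$ to a point near $E^s$, so it makes a definite angle with the fibres.

Fix $l_1$, let $\Pi_1 = \Pi_{k_1,l_1}$, and define
\begin{equation}
L_1 = \Pi_1 \circ f_R^{-j} \circ \Pi_* = \Pi_{k_1,l_1} \circ \Pi_{k_*,l_*-j} \,.
\nonumber
\end{equation}
This map takes fibres to fibres when
\begin{equation}
\omega^{-j} e_f \parallel \rD \Pi_1^{-1} e.
\label{eq:C1exact}
\end{equation}
Near $\xi_3$ the direction of $\rD \Pi_1^{-1} e$ tends to that of $e_s$, in $C^1$, as $k_1 \to \infty$.
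The conditions \eqref{eq:C1} and \eqref{eq:C0exact} have an invertible Jacobian matrix with respect to $(\alpha,\beta)$,
because the first involves $\alpha$ but not $\beta$, and the second has a non-zero $\beta$-derivative.
So for large $k_1$, the conditions \eqref{eq:C0exact} and \eqref{eq:C1exact} determine $\alpha$ and $\beta$ as functions of $\theta$.
They do not involve $\rho$.
Hence they define a surface $\cM \subset \mathbb{R}^4$ on which $(\theta,\nu)$ are coordinates.
The arc $\Gamma'' = \cM \cap H$ tends to $\Gamma'$ in $C^1$ near $\xi_3$, so it satisfies \eqref{eq:vary}.

On $\Gamma''$ we can write $L_1 : (p,q) \mapsto (\bar{p},\bar{q})$ as
\begin{equation}
\bar{p} = \Lambda_1 p + \eta + C_5 \bar{q}, \qquad \bar{q} = E_1 (q - q_1),
\label{eq:L1}
\end{equation}
where $|\Lambda_1|$ and $|E_1|$ are of exact order $|\lambda|^{k_1}$ and $\sigma^{k_1}$.
In particular $|\det \rD L_1| < 1$.
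By \eqref{eq:lines}, the line $\bar{p} = \eta + C_5 \bar{q}$ tends to $\mathbb{R} \,\omega^{l_1} g_u$ as $k_1 \to \infty$.
So $C_5$ is bounded, and $\eta$ converges uniformly to a function with a simple zero at $\xi_3$.

The preimages of central fibres under $\Pi_1$ tend to $E^s$.
Their preimages under $L_1$ therefore tend to the single fibre $\Pi_*^{-1} \big( f_R^j(E^s) \big)$, which is central by \eqref{eq:PiStar}.
It follows that $L_1$ has a saddle fixed point $Z_1 \in \cB$, close to $Z_0$.

The two loops describe true orbits in the following sense.
\begin{quote}
$(\ast)$ If a word in $L_0$ and $L_1$ takes a point to a central fibre, then the point and its intermediate images lie on central fibres.
If all these points, including the last, have $a \in I$, then at this point the word equals $f^m$, where $m$ depends only on the word.
\end{quote}
The first statement has been shown above.
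For the second, suppose $z$ and $L_0(z)$ lie in $\cB$.
Since $|\Lambda_K|$ is large, $\Pi_*(z)$ is close to $P_0$.
So it lies in $\cK$, and $f^2 = f_R^2 \circ F$ takes it to a point with $|a| \le 8$.
Lemma \ref{le:admissible} then applies to both passages in $L_0$.
Now suppose $z$ and $L_1(z)$ lie in $\cB$.
Then $\Pi_{k_*,l_*-j}(z)$ has small $b$ by Lemma \ref{le:admissible}.
By (S2) it lies in $\cK$ with $|a| \le 8$, so the lemma applies to both passages in $L_1$.

\myStep{5}{Find a word that acts like $\varphi$.}
Fix a small $\delta > 0$.
For each large $k_1$ choose a point of $\Gamma''$ at which $\eta = \delta^3 \Lambda_1$, in such a way that these points tend to $\xi_3$.
Choose $n_1$ with $1 \le \Lambda_0^{n_1} \Lambda_1 < \Lambda_0^2$,
and pass to a subsequence along which this product has a limit $\varpi$.
Note that $n_1 \to \infty$.
We build a word that ends on the fibre through $Z_1$ from two kinds of block.

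A {\em shift} is a block $L_0^{n_1+i} \circ L_1$, where $i \in \mathbb{Z}$.
By \eqref{eq:L0linear} and \eqref{eq:L1}, its action on $p$ tends to
\begin{equation}
p \mapsto \Lambda_0^i \varpi \left( p + \delta^3 \right)
\label{eq:shift}
\end{equation}
as $k_1 \to \infty$, because the term $C_5 \bar{q}$ contributes only $O(|\Lambda_0/E_0|^{n_1})$.
The use of \eqref{eq:L0linear} is justified whenever the result lies in $\cB_0$, since its preimages under that branch then lie in $\cB_0$ as well.

A {\em cut} is a single $L_0$ that is followed by a shift or ends the word.
Its image fibre tends to $\Pi_*^{-1} \big( f_R^j(E^s) \big)$.
So by \eqref{eq:L0} its action on $p$ tends to
\begin{equation}
p \mapsto p_v + \Lambda_K \,t \big( \kappa (p - p_c) \big),
\label{eq:cut}
\end{equation}
for constants $p_c$ and $p_v$ that do not depend on $\delta$.
They correspond to $a \approx a_c$ and $a \approx 5$.

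We first work with the limiting maps \eqref{eq:shift} and \eqref{eq:cut}.
We may assume that $t$ occurs in $\varphi$, by including a fold that is inactive on $[-M,M]$ if necessary.
Let $v_1, v_2, \ldots$ be the arguments of the successive occurrences of $t$ in $\varphi(v)$, for $|v| \le M$.
Suppose that at some stage
\begin{equation}
p = p_c + m v_i \,, \qquad \text{with $m \kappa > 0$ and $\delta \le |m| < \Lambda_0^2 \delta$}.
\label{eq:ready}
\end{equation}
For $i = 1$ we arrange this by starting from $p = A(v)$, for a suitable invertible affine map $A$.
After a cut, $p$ is an affine function of $t(v_i)$, and hence of $v_{i+1}$.
Write it as $p = m'(v_{i+1} - c)$, where $|m'|$ is of order $\delta$ and $c = O(1/\delta)$.

A shift replaces $(m',c)$ by $\left( \Lambda_0^{i'} \varpi m', c - \delta^3/m' \right)$, where $i' \in \mathbb{Z}$ is ours to choose.
We apply a large number $n'$ of shifts.
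The last is chosen so that the final slope $m$ satisfies the inequalities in \eqref{eq:ready}.
This value of $m$ depends on $n'$, but not on the earlier choices.
To recover \eqref{eq:ready} we need the final value of $c$ to be $-p_c/m$, which is $O(1/\delta)$.

Each earlier shift is chosen so that the new slope has modulus in $\left[ \delta^2, \Lambda_0^2 \delta^2 \right)$.
Since $\Lambda_0 < 0$, we may also choose the sign of this slope.
The following shift then moves $c$, in whichever direction we wish, by an amount between $\delta/\Lambda_0^2$ and $\delta$.
We always move towards $-p_c/m$, so for large $n'$ we finish within $\delta$ of it.
Between the shifts $p = O(\delta)$, so these points lie in $\cB_0$.

This gives \eqref{eq:ready} for the next index, with $v_{i+1}$ changed by at most $\delta$.
We repeat the process, and stop after the last cut.
For small $\delta$ the resulting composition is, up to affine maps before and after, within $\ee$ of $\varphi$ on $[-M,M]$.

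There are finitely many blocks, so we can now fix a large $k_1$. We obtain a word $W$ with the following property.
On the fibre $q = q_W$ that $W$ maps into the fibre through $Z_1$, it acts by a function $p \mapsto \varphi_W(p)$ with
\begin{equation}
\left| B \circ \varphi_W \circ A(v) - \varphi(v) \right| < 3 \ee, \qquad \text{for $|v| \le M$},
\label{eq:phiW}
\end{equation}
where $B$ is an invertible affine map, and all the points visited lie in the interior of $\cB$.
This property is open in $\cM$.
So by \eqref{eq:vary} it holds near some point $\xi_4 \in \Gamma''$ at which $\gamma$ is irrational.

\myStep{6}{Close the orbit and rescale.}
We now work on $\cM$ near $\xi_4$.
The rescaling is similar to the usual one near a homoclinic tangency \cite{PaTa93}.
Put $\tilde{q} = q - q_W$.
Let $(p',q')$ be coordinates centred at $Z_1$ in which $L_1$ is $(p',q') \mapsto (\Lambda_1 p', E_1 q')$,
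with $q' - q$ constant and with $p' - p$ constant on each fibre.
After absorbing a constant into $\varphi_W$ and $B$, the word $W$ is given by
\begin{equation}
p' = \varphi_W(p) + O(\tilde{q}), \qquad q' = E_W \tilde{q},
\nonumber
\end{equation}
for some $E_W \ne 0$.
Our return map is $\Pi_2 \circ L_1^n \circ W$, where $\Pi_2 = \Pi_{k_2,l_2}$, $l_2 \to \infty$, and $\sqrt{l_2} \le k_2 \le 2 \sqrt{l_2}$.

The unstable line $p' = 0$ of $Z_1$ is transverse to $E^s$.
So $\Pi_2$ maps it to a line $\cL(\vartheta,h,D)$ given by \eqref{eq:lines}, with $D \to 0$.
Choose $(\vartheta_0,h_0)$ so that at $\xi_4$ the line $\cL(\vartheta_0,h_0,0)$ is the fibre $\tilde{q} = 0$.
Let $\xi^{(l_2)} \in \Gamma''$ be a point closest to $\xi_4$ at which $l_2 \theta = \vartheta_0$ modulo $2 \pi$.
For $(\vartheta,h)$ in a fixed neighbourhood of $(\vartheta_0,h_0)$, we can solve \eqref{eq:lines} for $(\theta,\nu)$.
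This gives an embedding $(\vartheta,h) \mapsto \xi(\vartheta,h) \in \cM$ that tends in $C^1$ to the constant $\xi_4$, and satisfies
\begin{equation}
\xi(\vartheta,h) - \xi^{(l_2)} = O \big( |\vartheta - \vartheta_0|/l_2 + |\lambda|^{k_2} \big).
\label{eq:close}
\end{equation}

Let $(\bar{p},\bar{q})$ be the $(p,\tilde{q})$-coordinates of $\Pi_2(p',q')$.
With $p'$ and $\bar{p}$ as independent variables, $\Pi_2$ takes the form
\begin{equation}
\bar{q} = \eta_0 + \eta_1 \bar{p} + \eta_2 p', \qquad
q' = \kappa_0 + \kappa_1 \bar{p} + \kappa_2 p'.
\label{eq:cross}
\end{equation}
The numbers $\eta_0$ and $\eta_1$ are the coefficients of the line $\cL(\vartheta,h,D)$.
As a function of $(\vartheta,h)$, the pair $(\eta_0,\eta_1)$ therefore converges in $C^1$ to a local diffeomorphism that vanishes at $(\vartheta_0,h_0)$.
By \eqref{eq:Pi}, $\kappa_0$ is bounded in $C^1$, and $\sigma^{k_2} \rho^{l_2} \kappa_1$ converges to a non-vanishing function.
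The preimages of the lines $\bar{p} = {\rm const}$ become parallel to $e_s$, so $\kappa_2$ is bounded.
Lastly $\eta_2/\kappa_1 = -\det \rD \Pi_2$.

Introduce the affine coordinates $u = (E_1^n E_W \tilde{q} - \kappa_0)/\kappa_1$ and $v = p$.
By \eqref{eq:cross} the return map is
\begin{equation}
\begin{split}
\bar{u} &= S \left( \eta_0 - \frac{\kappa_0}{E_1^n E_W} \right) + S \eta_1 \bar{v} + J \big( \varphi_W(v) + O(\tilde{q}) \big), \\
\bar{v} &= u - \frac{\kappa_2 \Lambda_1^n}{\kappa_1} \big( \varphi_W(v) + O(\tilde{q}) \big),
\end{split}
\label{eq:return}
\end{equation}
where
\begin{equation}
S = \frac{E_1^n E_W}{\kappa_1}, \qquad
J = -E_W (\det \rD L_1)^n \,\delta_L^{k_2} \,\delta_R^{l_2} \det \rD G.
\nonumber
\end{equation}

Let $J_0$ be the product of the slopes of $A$ and $B$.
We have $\det \rD L_1 = \delta_L^{n_L} \delta_R^{n_R}$ for some positive integers $n_L$ and $n_R$.
So the ratio $\ln |\det \rD L_1| / \ln |\delta_L| = n_L + n_R \gamma$ is irrational at $\xi_4$.
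Since $\xi^{(l_2)} \to \xi_4$, we can choose $k_2$ in the permitted range, and an even $n$, so that the value of $J$ at $\xi^{(l_2)}$ tends to $J_0$.
The sign of $J$ is set by the parity of $k_2$.
Then $n$ is of order $l_2$, and $|S| \to \infty$.
Moreover $|\Lambda_1|^n \le |\det \rD L_1|^n = O \big( |\delta_L|^{-k_2} \rho^{-2 l_2} \big)$, so
\begin{equation}
\Lambda_1^n / \kappa_1 = O \big( |\lambda|^{-k_2} \rho^{-l_2} \big) \to 0.
\nonumber
\end{equation}

For $s$ in any given square, define the parameter point $\xi(s)$ by
\begin{equation}
\left( \eta_0 - \frac{\kappa_0}{E_1^n E_W},\, \eta_1 \right) = \frac{s}{S_0},
\nonumber
\end{equation}
where $S_0$ is the value of $S$ at $(\vartheta_0,h_0)$.
The term involving $\kappa_0$ tends to zero in $C^1$.
So for large $l_2$ this defines an embedding of the square, on which $(\vartheta,h) \to (\vartheta_0,h_0)$.
By \eqref{eq:close}, $\xi(s) - \xi^{(l_2)} = o(1/l_2)$.
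The exponents in $S$ and $J$ are $O(l_2)$, hence $S/S_0 \to 1$ and $J \to J_0$, uniformly in $s$.
Also $\tilde{q} \to 0$ for bounded $u$.
Thus \eqref{eq:return} converges uniformly, for $u, v \in A([-M,M])$, to
\begin{equation}
(u,v) \mapsto \big( s_1 + s_2 u + J_0 \varphi_W(v),\, u \big).
\label{eq:limit}
\end{equation}

On this square the return map is an iterate of $f$.
Indeed the points visited by $W$ lie in $\cB$ by Step 5.
Those visited by $L_1^n$ lie close to the line $p' = 0$, on fibres between that of $Z_1$ and that of a point tending to $E^s$.
So they lie in $\cB$ too, and $(\ast)$ applies.
The final point has $\bar{p} \approx u$ and $\bar{q} \approx 0$, so lies in $\cK$, and Lemma \ref{le:admissible} applies to $\Pi_2$.

Finally, conjugate \eqref{eq:limit} by $A$ in both coordinates, and absorb the resulting constants by an invertible affine change of $s$.
The result is \eqref{eq:Henon} with $B \circ \varphi_W \circ A$ in place of $\varphi$.
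Since $\ee$ is arbitrary, \eqref{eq:phiW} completes the proof.
\end{proof}

\section{From folds to arbitrary families}
\label{sec:universal}

In this section we prove the results of \S\ref{sec:results}.
No further information about the orbits of $f$ is needed.
Following an idea of Turaev \cite{Tu03,Tu15}, we obtain general maps as compositions of H\'enon-like maps.
Here the factors arise from a periodic orbit of \eqref{eq:Henon} that visits different parts of the graph of $\varphi$.

\subsection{Prescribing $\varphi$ near finitely many points}

We write $t^0$ for the identity and $t^1 = t$.

\begin{lemma}
Let $c_1,\ldots,c_N \in \mathbb{R}$ be distinct, and let $A \ne 0$, $d_i \in \mathbb{R}$, $k_i \in \mathbb{Z}$, and $\iota_i \in \{ 0,1 \}$.
Then there exist $\varphi \in \cG$ and $v_0 > 0$ such that
\begin{equation}
\varphi(c_i + v) = d_i + A r^{k_i} t^{\iota_i}(v), \qquad \text{for all $i$ and $|v| \le v_0$}.
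\nonumber
\end{equation}
The same $v_0$ can be used for all $(d_1,\ldots,d_N)$ in a bounded set.
\label{le:germs}
\end{lemma}

\begin{proof}
A {\em move} with crease $p$ is a continuous map that is the identity to the right of $p$, and has slope $r$ or $1/r$ to the left of $p$.
Moves belong to $\cG$.
We follow the points $c_1 < \cdots < c_N$, and small neighbourhoods of them, through a sequence of moves.
The leftmost point can be treated in three ways without affecting the others.

First, a move of slope $r$ with its crease at the point applies $t$ there.
Second, a move with its crease just to the right of the point multiplies the local slopes by $r^{\pm 1}$, and displaces the point as little as we like.
Third, a move of slope $r$ with crease $p$ just to the right of the point, followed by a move of slope $1/r$ with crease $p'$ before the next point,
translates it by $(p'-p)(1 + 1/|r|)$.
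As $|r| < 1$, this achieves any translation to the right by less than twice the distance to the next point.
The same two moves translate any sufficiently small cluster of points.

Fix points $o_i$ slightly to the right of the $c_i$, and let $\varsigma = r^n/A$, where $n$ is large.
Suppose $c_1,\ldots,c_{i-1}$ have been sent to the cluster of points $o_{i-1} + \varsigma d_j$, $j < i$.
Translate this cluster by $o_i - o_{i-1}$, so that $c_i$ becomes the leftmost point.
Apply $t^{\iota_i}$ at $c_i$, multiply its slopes by $r^{k_i+n}$, and translate it to $o_i + \varsigma d_i$.
After $N$ such steps, apply $v \mapsto (v - o_N)/\varsigma$. This gives $\varphi$.

For $d_i$ in a bounded set we can use a single $n$.
Only the last crease in each step then depends on the $d_i$, and it stays away from all the points.
So $v_0$ can be chosen uniformly.
\end{proof}

\subsection{Compositions with affine maps}

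\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $T(u,v) = (u,t(v))$.
By \eqref{eq:F}, $f_\xi$ is obtained from $T$ by composing with invertible affine maps on each side.
So we may replace $f_\xi$ by $T$ in the statement.

\myStep{1}{Realise all words in a set of generators.}
For $\kappa > 0$, consider the families
\begin{equation}
(u,v) \mapsto \left( 2 \kappa \cos(1) \,u - \kappa^2 r^k t^\iota(v) + d + s_1 + c s_2,\, u \right),
\label{eq:generators}
\end{equation}
where $k \in \mathbb{Z}$, $\iota \in \{ 0,1 \}$, and $c,d \in \mathbb{R}$.
We claim that any composition of these with a common value of $\kappa$ is realised at $\xi$.

Let the $i^{\rm th}$ of $N$ factors have data $(k_i,\iota_i,c_{i+1},d_i)$, with indices modulo $N$.
By taking limits we may assume that the $c_i$ are distinct.
Put $\tau = 2 \kappa \cos(1)$.
For small $\delta > 0$, Lemma \ref{le:germs} provides $\varphi \in \cG$ with
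\begin{equation}
\varphi(c_i + v) = c_{i+2} - \tau c_{i+1} + \delta d_i - \kappa^2 r^{k_i} t^{\iota_i}(v), \qquad \text{for $|v| \le v_0$},
\nonumber
\end{equation}
where $v_0$ is independent of $\delta$.
In \eqref{eq:Henon} replace $(s_1,s_2)$ by $(\delta s_1, \tau + \delta s_2)$.
This map sends $(c_{i+1},c_i) + \delta w$ to $(c_{i+2},c_{i+1}) + \delta w'$,
where $w'$ is the image of $w$ under the $i^{\rm th}$ factor, up to an error $O(\delta)$ on compact sets.
So its $N^{\rm th}$ iterate, rescaled about $(c_2,c_1)$, converges to the given composition as $\delta \to 0$.
The claim now follows from Proposition \ref{pr:Henon}.

\myStep{2}{Identify the words with $\kappa = 1$.}
Let $\cS$ be the closure of the set of compositions of \eqref{eq:generators} with $\kappa = 1$.
It is closed under composition.
Let $B_\kappa$ be \eqref{eq:generators} with $k = \iota = c = d = 0$.
Then $B_1$ is a rotation by one radian, with respect to the quadratic form $u^2 - 2 \cos(1) u v + v^2$,
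about the point $o(s) = \frac{s_1}{2 - 2 \cos(1)} (1,1)$.
So $\cS$ contains all such rotations about $o(s)$, including $B_1^{-1}$.

Following \eqref{eq:generators} by $B_1^{-1}$ gives $(u,v) \mapsto \left( u, r^k t^\iota(v) - d - c s_2 \right)$.
Thus $\cS$ contains $T$, the map $V(u,v) = (u, r v)$ and its inverse, and all vertical translations by $d + c s_2$.
Composing the half-turn about $o(s)$ with its conjugate by $V$, in both orders,
gives vertical translations by $\pm C s_1$ for some $C \ne 0$.
Conjugating by powers of $V$, composing, and taking limits gives all vertical translations by multiples of $s_1$.
Conjugating by $B_1$ gives translations in a second direction.
Hence $\cS$ contains every translation that is affine in $s$.

It follows that $\cS$ contains a circle subgroup of ${\rm SL}(2,\mathbb{R})$, and also its conjugate by $V$.
These subgroups are distinct because $|r| \ne 1$, so they generate ${\rm SL}(2,\mathbb{R})$.
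Therefore $\cS$ contains $T$ and every affine family whose linear part in $w$ has determinant $1$ or $r$.

\myStep{3}{Remove the restriction on determinants.}
Let $\kappa_0 > 0$.
Let $n \to \infty$ along a sequence that tends to $0$ modulo $2 \pi$, and put $\kappa = \kappa_0^{1/n}$.
Then $B_\kappa^n$ tends to the dilation by $\kappa_0$ about $o(s)$,
while any fixed composition of \eqref{eq:generators} tends to its value at $\kappa = 1$.
Since $\cS$ contains the translations, Step 1 shows that $\kappa_0 R$ is realised for every $R \in \cS$.

Now consider a composition of $T$ with invertible affine families.
Since $r < 0$, each affine factor is a positive multiple of one with determinant $1$ or $r$.
Positive scalars commute with $T$, so the composition has the form $\kappa_0 R$ with $R \in \cS$.
Non-invertible affine factors are limits of invertible ones.
\end{proof}

\subsection{One-dimensional families and the corollaries}

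Let $\cW$ be the closure of the set of families in Theorem \ref{th:main}(i).
It is closed under composition, and all its members are realised at $\xi$.
The next proof uses the max-min strings introduced by Hanin and Sellke \cite{HaSe17} for narrow neural networks.

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Apply the folds $v \mapsto p + t(v-p)$ for $p = -n \delta, \ldots, -\delta, 0$ in turn.
Positive values of $v$ are unchanged.
Since $|r| < 1$, every $v \in [-n \delta, 0]$ is sent into $[0,\delta]$.
Taking $\delta \to 0$ and $n \delta \to \infty$ shows that $\cW$ contains $(u,v) \mapsto (u,\max(v,0))$.
By composing with affine families, $\cW$ contains the maps that replace $v$ by $\max(v,\ell)$ or $\min(v,\ell)$,
for any affine function $\ell$ of $x = (u,s) \in \mathbb{R}^3$.

Fix $\ee$ and $M$, and choose $C > 0$ so that $|g(x) - g(y)| \le \ee + \frac{C}{2} \| x-y \|^2$ whenever $\| x \|, \| y \| \le M+1$.
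For each such $y$ define the affine functions
\begin{equation}
\ell_y^\pm(x) = g(y) \pm \big( \ee + C \,y \cdot (y-x) \big).
\nonumber
\end{equation}
If $\| x \| \le \| y \|$, then $y \cdot (y-x) \ge \frac{1}{2} \| x-y \|^2$, and so $\ell_y^-(x) \le g(x) \le \ell_y^+(x)$.

Choose a finite set of points $y$ such that each $x$ with $\| x \| \le M$ satisfies
$\| x \| < \| y \|$ and $C \,y \cdot (y-x) < \ee$ for one of them.
In order of increasing $\| y \|$, apply the maps
$v \mapsto \min \big( \max(v,\ell_y^-), \ell_y^+ \big)$.
For a given $x$, the map for its associated point $y$ brings $v$ within $4 \ee$ of $g(x)$.
Each later map projects $v$ onto an interval containing $g(x)$, so does not increase the error.
Hence $(u,v) \mapsto (u,g(u,s))$ belongs to $\cW$.
It remains to follow this by $(u,v) \mapsto (v,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:generic}]
Fix affine maps $A_0,\ldots,A_n$ with rational coefficients, and an integer $M \ge 1$.
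Consider the set of $\xi \in \cU$ for which some rescaled iterate of $f_\xi$
differs from $A_n \circ f_\xi \circ \cdots \circ f_\xi \circ A_0$ by less than $1/M$ on $[-M,M]^2$.
This set is open. It is dense by Theorem \ref{th:main}(i), because the composition depends continuously on $\xi$.
Intersecting these countably many sets gives the first statement.
The second follows from the proof of Theorem \ref{th:main}(ii).
\end{proof}

The last proof uses an encoding and decoding device familiar from approximation by neural networks \cite{PaYu21}.

\begin{proof}[Proof of Corollary \ref{co:measurable}]
By Lusin's theorem we may assume that $g$ is continuous.
For any $p, c \in \mathbb{R}$, the map
\begin{equation}
(u,v) \mapsto \big( u + c \max(p-v,0),\, \max(v,p) \big)
\nonumber
\end{equation}
is affinely conjugate to $(u,v) \mapsto (u,\max(v,0))$, so belongs to $\cW$.
Let $Q : [-1,1] \to \mathbb{R}$ be continuous and piecewise-linear.
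For each piece of $Q$, from left to right, apply the above map with $p$ the right endpoint of the piece and $-c$ its slope.
After a translation this gives a member of $\cW$ that equals $(u + Q(v), 0)$ on $\mathbb{D}$.

Divide $\mathbb{D}$ into thin horizontal strips, and take $Q = 3 i$ on all but a small fraction of the $i^{\rm th}$ strip.
Outside a small set, the number $u + Q(v)$ determines $u$ and the strip.
Together with $s$, it therefore determines $g(w,s)$ up to a small error.

Next choose a continuous $\phi : \mathbb{R} \to (-1,1)$ whose graph over some compact interval $I' \subset (-1,1)$ passes within $\ee/2$ of every point of $\mathbb{D}$.
By Lusin's theorem again, there is a continuous function $c : \mathbb{R}^3 \to I'$ such that, with $c = c(u + Q(v), s)$,
the point $(c,\phi(c))$ is within $\frac{3 \ee}{4}$ of $g(w,s)$ outside a set of measure less than $\ee$.
By the proof of Theorem \ref{th:main}(ii), the maps $(u,v) \mapsto (c(u,s),0)$ and $(u,v) \mapsto (u,\phi(u))$ belong to $\cW$.
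The composition of our three maps is thus realised at $\xi$.
It maps $\mathbb{D} \times \mathbb{D}$ into a compact subset of the interior of $\mathbb{D}$, so any sufficiently accurate rescaled iterate has the required properties.
\end{proof}

\section{Summary and outlook}
\label{sec:conc}

The reduction of Simpson and Avrutin \cite{SiAv25} explains a prominent bifurcation structure of \eqref{eq:f} through one particular family of one-dimensional maps.
Theorem \ref{th:main} shows that, on small scales, every continuous two-parameter family of one-dimensional maps appears in this role, and does so densely in an open set.
A list of all limiting return maps of \eqref{eq:f} would therefore have to include all of them.
This gives a precise form to the expectation that the normal form cannot be described completely.

Three questions remain.
The first is whether a similar result holds for invertible members of \eqref{eq:f}.
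Our construction needs an orbit that lands on a repeller, which is impossible for an invertible map.
The second is whether derivatives can be approximated too, so that the stability of periodic solutions carries over.
The third concerns size.
The parameter windows constructed here are extremely small,
and we do not know whether the set in Corollary \ref{co:generic} can have positive Lebesgue measure.

\end{document}
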